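\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}

\title{Rational functions with real critical points:\\
a direct proof of the theorem of Eremenko and Gabrielov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eremenko and Gabrielov proved that a rational function with only real
critical points becomes real after composition with a M\"obius
transformation. This is the B. and M. Shapiro conjecture for two
polynomials. We give a short proof which uses only partial fractions and
the reality of the eigenvalues of a real symmetric matrix. It applies
directly to the given function, whatever the multiplicities of its
critical points. No count of solutions, general position argument or
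passage to the limit is needed.
\end{abstract}

\section{Introduction}

We say that rational functions $f$ and $g$ are \emph{equivalent} when
$g=\ell\circ f$ for a M\"obius transformation $\ell$. A polynomial or a
rational function is \emph{real} if it can be written with real
coefficients. We give a new proof of the following result.

\begin{theorem}[Eremenko and Gabrielov \cite{EG1}]\label{thm1}
Let $f$ be a nonconstant rational function with no critical points
outside $\R\cup\{\infty\}$. Then the equivalence class of $f$ contains a
real function.
\end{theorem}

The question comes from enumerative geometry. A subspace of codimension
$2$ in $\CP^d$ is cut out by two linear forms. On the curve
$(1:z:\ldots:z^d)$ these forms become polynomials $p$ and $q$, and the
subspace meets the tangent line at $z$ exactly when the Wronskian
$pq'-p'q$ vanishes at $z$. So one studies the \emph{Wronski map}
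\[
\Phi:G\to\CP^{2d-2},\qquad \operatorname{span}(p,q)\mapsto[pq'-p'q],
\]
where $G$ is the Grassmannian of $2$-dimensional spaces of polynomials of
degree at most $d$.

\begin{theoremA}[Goldberg \cite{Go}; see also {\cite[\S1.1]{EG2}}]
The fibers of $\Phi$ are finite, and a generic fiber consists of
$u_d=\frac1d\binom{2d-2}{d-1}$ points.
\end{theoremA}

Theorem A plays no part in our proof of Theorem \ref{thm1}. We use it
only at the end, to recover the enumerative form of the result.

\begin{theorem}[\cite{EG1}, \cite{EG2}]\label{thm2}
Let $d\geq2$. Every set of $2d-2$ distinct real points is the critical
set of exactly $u_d$ equivalence classes of rational functions of degree
$d$, and each of these classes contains a real function.
\end{theorem}

In geometric terms, the tangent lines at $2d-2$ real points of the curve
are met by exactly $u_d$ subspaces of codimension $2$, all of them real.

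Several proofs of Theorem \ref{thm1} are known. Many of them produce as
many real functions with prescribed simple critical points as Theorem A
allows, and then reach multiple critical points by a limit. The real
functions are obtained by uniformization and a topological argument in
\cite{EG1}, and by degeneration and analytic continuation, controlled by
planar graphs, in the elementary proof \cite{EG2}. Peltola and Wang
\cite{PW} obtain them by minimizing the Loewner energy, and Nascimento
\cite{N} uses the combinatorics of branched coverings.

Mukhin, Tarasov and Varchenko \cite{MTV1} proved the Shapiro conjecture
for any number of polynomials by means of the Bethe ansatz. Later proofs
in this generality use Cherednik algebras \cite{GHY}, topological degree
\cite{LP}, or identities in the group algebra of the symmetric group
\cite{P}, \cite{KP}.

The closest to our argument is \cite{MTV1}. We take from that paper the
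idea of realizing the coefficients of a differential equation as
eigenvalues of symmetric operators, the Gaudin Hamiltonians. The natural
candidate for an eigenvector is the Bethe vector, and the difficulty is
to know that it is not zero. In \cite{MTV1} this is settled for generic
critical points by a theorem on the completeness of the Bethe ansatz,
which is combined with Schubert calculus and a limit argument. In
\cite{MTV2}, a nonzero eigenvector is obtained for two polynomials
without genericity, as a corollary of an isomorphism between the Bethe
algebra and the algebra of functions on an intersection of Schubert
varieties.

Our proof avoids this difficulty as follows. Write $f=p/q$, and let
$x_1,\ldots,x_n$ be the zeros of the Wronskian. The polynomials $p$ and
$q$ solve an equation $y''-Py'+Qy=0$ with $P$ real, and it is enough to
show that $Q$ is real. In Section 2 we record two classical facts about
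this equation. In Section 3 we attach a number $\psi(S)$ to \emph{every}
subset $S$ of $\{1,\ldots,n\}$. On the subsets of a given size, $\psi$
satisfies an eigenvector equation with eigenvalue $Q(z)$, up to an error
term which involves only larger subsets. Since $\psi(\emptyset)=1$, there
is a largest size on which $\psi$ does not vanish identically. For that
size the vector is nonzero and the error term is zero. This proves
Theorem \ref{thm1} (Section 4). Theorem \ref{thm2} is deduced in
Section 5.

For $|S|=\deg p$, the numbers $\psi(S)$ are, up to sign, the coordinates
of the Bethe vector, and our Lemma \ref{lemma2} is then the classical
eigenvector property \cite{Ga}, \cite{RV}. For all sizes together, the
lemma can be read as a Bethe ansatz for a triangular perturbation of the
Hamiltonian. Related perturbations, which preserve the spectrum, appear
in \cite{CM}. Our contribution is the observation that the last nonzero
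layer of $\psi$ makes the nonvanishing, completeness and limit arguments
unnecessary. Sections 2--4 use no results from the papers cited.

Throughout, an empty sum equals $0$ and an empty product equals $1$.

\section{The differential equation}

Let $f=p/q$ be nonconstant, with $p$ and $q$ coprime, and put
$W=pq'-p'q$. The zeros of $W$ are the critical points of $f$ in $\C$. We
list them as $x_1,\ldots,x_n$, \emph{each repeated according to its
multiplicity}.

Replacing $f$ by the equivalent function $f-c$ changes $p$ to $p-cq$ and
does not change $W$. As $p$ and $q$ have no common zeros, we can choose
$c$ so that the new $p$ vanishes at none of the $x_j$. We assume that
this has been done, and denote by $T$ the set of zeros of $p$. These
zeros are simple, because $p'(t)q(t)=-W(t)\neq0$ for $t\in T$.

Substitution shows that both $p$ and $q$ satisfy
\begin{equation}\label{ode}
y''-Py'+Qy=0,\qquad
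P=\frac{W'}{W}=\sum_{j=1}^n\frac1{z-x_j},\qquad
Q=\frac{p'q''-p''q'}{W}.
\end{equation}
We need two standard consequences (compare \cite[\S2]{EG2}). Taking $y=p$
and $z=t\in T$ gives $P(t)=p''(t)/p'(t)$. This is the relation of
Stieltjes,
\begin{equation}\label{stieltjes}
\sum_{j=1}^n\frac1{t-x_j}=\sum_{s\in T\setminus\{t\}}\frac2{t-s},
\qquad t\in T.
\end{equation}
Next, $Q$ has no poles in $\C$ other than the $x_j$. The formula
$Q=Pp'/p-p''/p$ gives its principal parts at these points, and shows that
$Q(\infty)=0$. Hence
\begin{equation}\label{Q}
Q(z)=\sum_{j=1}^n\frac{a_j}{z-x_j},\qquad\text{where}\quad
a_j=\frac{p'(x_j)}{p(x_j)}=\sum_{s\in T}\frac1{x_j-s}.
\end{equation}

\section{Construction of an eigenvector}

For a set $S\subset\{1,\ldots,n\}$ we define
\[
\psi(S)=\sum_\sigma w(\sigma),\qquad
w(\sigma)=\prod_{j\in S}\frac1{x_j-\sigma(j)},
\]
where $\sigma$ runs over all injective maps $S\to T$. In particular,
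$\psi(\emptyset)=1$.

We fix $S$ for the rest of this section. For $j\in S$ and $k\notin S$,
let $S_{jk}$ be the set obtained from $S$ by replacing $j$ with $k$, and
put
\[
c_{jk}=\sum_\sigma\frac{w(\sigma)}{x_k-\sigma(j)}.
\]

\begin{lemma}\label{lemma1}
The following identities hold:
\begin{align}
(x_k-x_j)\,c_{jk}&=\psi(S)-\psi(S_{jk}),
 && j\in S,\ k\notin S,\label{exchange}\\
\sum_{j\in S}c_{jk}&=a_k\psi(S)-\psi(S\cup\{k\}),
 && k\notin S,\label{column}\\
\sum_{k\notin S}c_{jk}&=-a_j\psi(S),
 && j\in S.\label{row}
\end{align}
\end{lemma}

\begin{proof}
Each injection $S_{jk}\to T$ arises from a unique $\sigma:S\to T$ by
assigning the value $\sigma(j)$ to $k$ instead of $j$. This multiplies
the weight $w(\sigma)$ by
\[
\frac{x_j-\sigma(j)}{x_k-\sigma(j)}=1-\frac{x_k-x_j}{x_k-\sigma(j)},
\]
and summation over $\sigma$ gives (\ref{exchange}).

An injection $S\cup\{k\}\to T$ consists of an injection $\sigma:S\to T$
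and a value $s\in T\setminus\sigma(S)$ for $k$. Therefore
\[
\psi(S\cup\{k\})
=\sum_\sigma w(\sigma)\sum_{s\in T\setminus\sigma(S)}\frac1{x_k-s}
=\sum_\sigma w(\sigma)\Bigl(a_k-\sum_{j\in S}\frac1{x_k-\sigma(j)}\Bigr),
\]
which is (\ref{column}).

To prove (\ref{row}), fix $j\in S$. Given $\sigma$, write $t=\sigma(j)$.
By (\ref{stieltjes}) and the definition of $a_j$,
\begin{equation}\label{split}
\sum_{k\notin S}\frac1{t-x_k}-a_j
=\sum_{s\in T\setminus\{t\}}\Bigl(\frac2{t-s}-\frac1{x_j-s}\Bigr)
+\sum_{l\in S\setminus\{j\}}\frac1{x_l-t};
\end{equation}
here the two terms $\pm1/(x_j-t)$ have cancelled. For
$s\in T\setminus\{t\}$ put
\[
\alpha=\frac{x_j-t}{x_j-s},\qquad
\beta=\begin{cases}
\dfrac{x_l-s}{x_l-t}&\text{if } s=\sigma(l)\text{ for some } l\in S,\\[2ex]
1&\text{if } s\notin\sigma(S).
\end{cases}
\]
Then
\[
\frac{\alpha}{t-s}=\frac1{t-s}-\frac1{x_j-s},
\qquad\text{and}\qquad
\frac{\beta}{t-s}=\frac1{t-s}+\frac1{x_l-t}\quad\text{if } s=\sigma(l).
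\]
So the right side of (\ref{split}) equals
$\sum_{s\neq t}(\alpha+\beta)/(t-s)$. Multiplying (\ref{split}) by
$w(\sigma)$ and summing over $\sigma$, we obtain
\begin{equation}\label{pairs}
-\sum_{k\notin S}c_{jk}-a_j\psi(S)
=\sum_{(\sigma,s)}w(\sigma)\,\frac{\alpha+\beta}{t-s},
\end{equation}
where the sum is over all pairs $(\sigma,s)$ with
$s\in T\setminus\{\sigma(j)\}$.

Let $\tau$ be the transposition of $T$ which interchanges $s$ and $t$.
The map $(\sigma,s)\mapsto(\tau\circ\sigma,t)$ is an involution of the
set of pairs. It replaces
\[
w(\sigma),\quad\alpha,\quad\beta,\quad t-s
\qquad\text{by}\qquad
\alpha\beta\,w(\sigma),\quad1/\alpha,\quad1/\beta,\quad s-t.
\]
Since $\alpha\beta(1/\alpha+1/\beta)=\alpha+\beta$, it changes the sign
of every term on the right of (\ref{pairs}). Thus the sum is zero, and
(\ref{row}) follows.
\end{proof}

\begin{lemma}\label{lemma2}
For $z\notin\{x_1,\ldots,x_n\}$ we have
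\begin{equation}\label{main}
\sum_{j\in S}\sum_{k\notin S}
\frac{\psi(S)-\psi(S_{jk})}{(z-x_j)(z-x_k)}
=Q(z)\psi(S)-\sum_{k\notin S}\frac{\psi(S\cup\{k\})}{z-x_k}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{exchange}), the left side equals
\[
\sum_{j\in S}\sum_{k\notin S}c_{jk}
\Bigl(\frac1{z-x_k}-\frac1{z-x_j}\Bigr).
\]
By (\ref{column}) and (\ref{row}), this is
\[
\sum_{k\notin S}\frac{a_k\psi(S)-\psi(S\cup\{k\})}{z-x_k}
+\sum_{j\in S}\frac{a_j\psi(S)}{z-x_j},
\]
and it remains to apply (\ref{Q}).
\end{proof}

Notice that we never divided by $x_j-x_k$. This is why multiple critical
points need no separate treatment.

\section{Proof of Theorem 1}

Suppose now that $x_1,\ldots,x_n$ are real, and let $I\subset\R$ be an
open interval containing none of them. Let $r$ be the largest cardinality
of a set $S$ with $\psi(S)\neq0$; it exists because $\psi(\emptyset)=1$.
Then the vector $v=(\psi(S))_{|S|=r}$ is nonzero, and for $|S|=r$ the
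last sum in (\ref{main}) vanishes. So for $z\in I$, Lemma \ref{lemma2}
says that
\[
H(z)\,v=Q(z)\,v,
\]
where $H(z)$ is the matrix, indexed by the $r$-element subsets of
$\{1,\ldots,n\}$, with entries
\[
H_{S,S}=\sum_{j\in S}\sum_{k\notin S}\frac1{(z-x_j)(z-x_k)},\qquad
H_{S,S_{jk}}=-\frac1{(z-x_j)(z-x_k)},
\]
and zeros elsewhere. This matrix is real. It is also symmetric, because
$S'=S_{jk}$ if and only if $S=S'_{kj}$. Hence its eigenvalue $Q(z)$ is
real.

Thus both coefficients of (\ref{ode}) are real on $I$. The space of
solutions on $I$ is $V=\operatorname{span}(p,q)$, so $V$ contains the
real and imaginary parts of $p|_I$ and $q|_I$. These are four real
polynomials which span $V$, and two of them, say $p_1$ and $q_1$, form a
basis. Then $p_1/q_1$ is a real function equivalent to $f$.\qed

\medskip
As an illustration, take $f=(z^2+1)/z$, with $x_1=1$, $x_2=-1$ and
$T=\{i,-i\}$. The Bethe vector has the single coordinate
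$\psi(\{1,2\})$, which is zero. However, $\psi(\{1\})=1$ and
$\psi(\{2\})=-1$. So $r=1$, and
\[
H(z)=\frac1{z^2-1}\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
v=\begin{pmatrix}1\\-1\end{pmatrix},\qquad Q(z)=\frac2{z^2-1}.
\]

\section{Proof of Theorem 2}

It is known that Theorem \ref{thm2} follows from Theorems \ref{thm1}
and A; see \cite{EG2}. The underlying principle is that a finite map with
only real preimages over real points is unramified at real points
\cite{KS}. We include the argument for completeness.

Put $m=2d-2=\dim G$, and let $W_0$ be a real polynomial of degree $m$
whose zeros are the given points. If the Wronskian of
$\operatorname{span}(p,q)\in G$ has $m$ distinct zeros, then they are
simple, so $p$ and $q$ are coprime, and $p/q$ has degree $d$. Thus the
points of $\Phi^{-1}([W_0])$ are precisely the classes to be counted.
Every real polynomial of degree $m$ close to $W_0$ also has $m$ distinct
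real zeros. By Theorem \ref{thm1}, all its preimages under $\Phi$ are
real points of $G$.

Let $V\in\Phi^{-1}([W_0])$. In affine charts defined over $\R$ and
centered at $V$ and $[W_0]$, the map $\Phi$ becomes a holomorphic germ
$F:(\C^m,0)\to(\C^m,0)$ with finite fibers, such that
\begin{equation}\label{real}
F(\zeta)\in\R^m\quad\text{implies}\quad\zeta\in\R^m.
\end{equation}
We claim that $F'(0)$ is invertible. Take $\eta\in\R^m\setminus\{0\}$.
The analytic set $F^{-1}(\C\eta)$ is defined by $m-1$ equations, so it
contains a nonconstant holomorphic curve
$\zeta(s)=\sum_{l\geq1}\zeta_ls^l$. As the fibers of $F$ are finite,
$F(\zeta(s))$ is not constant. After a change of the parameter we have
$F(\zeta(s))=s^\nu\eta$ with some $\nu\geq1$.

By (\ref{real}), $\zeta(s)$ is real for small $s\in\R$ and for small
$s\in e^{\pi i/\nu}\R$. Hence both $\zeta_l$ and $e^{\pi il/\nu}\zeta_l$
are real, which forces $\zeta_l=0$ for $0<l<\nu$. Comparing the
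coefficients of $s^\nu$, we get $F'(0)\zeta_\nu=\eta$. So the image of
$F'(0)$ contains $\R^m$, and the claim follows.

Thus $\Phi$ is a local biholomorphism at every point of
$\Phi^{-1}([W_0])$. Since $G$ is compact, the number of preimages is
constant in a neighborhood of $[W_0]$ in $\CP^m$. By Theorem A, this
number is $u_d$.\qed

\end{document}
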